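\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Twisted amalgams and expansive homeomorphisms]{Twisted amalgams, Peano extensions, and expansive homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an expansive homeomorphism of the Menger curve. Thus, a one-dimensional Peano continuum can admit an expansive homeomorphism. More generally, every expansive homeomorphism of a compact metric space $Y$ extends to a mixing expansive homeomorphism of a Peano continuum of dimension $\max\{1,\dim Y\}$, and this continuum is the Menger curve when $\dim Y\leq 1$. The spaces resemble Milovich's amalgams.
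\end{abstract}

\maketitle

\section{Introduction}

In \cite{williams}, R. F. Williams showed that the dyadic solenoid admits an expansive homeomorphism, where a homeomorphism $f$ of a compact metric space is \emph{expansive} if there is $\delta>0$ such that any two distinct points $x,y$ satisfy $\dist(f^mx,f^my)>\delta$ for some $m\in\Z$. The solenoid is a one-dimensional continuum, but it is not a \emph{Peano} continuum, that is, it is not locally connected. Hyperbolic toral automorphisms are expansive homeomorphisms of Peano continua of every finite dimension greater than $1$, and Ma\~n\'e \cite{mane} proved that there are no examples of infinite dimension. We show that there are examples of dimension $1$.

Earlier results about one-dimensional Peano continua are negative. Jakobsen and Utz \cite{jakobsen} showed that the circle has no expansive homeomorphism. Kawamura \cite{kawamura} proved the same for Peano continua containing a free arc. Kato proved it for one-dimensional compact ANRs \cite{katoanr} and for nondegenerate Peano continua in the plane \cite{katoplane}; for the Sierpi\'nski carpet, see also Aarts and Oversteegen \cite{aarts}. Mouron \cite{mouron} excluded tree-like continua, and Rodriguez Hertz \cite{hertz} showed that a one-dimensional Peano example must be nowhere rim-countable. Kato's work left the question of whether any one-dimensional Peano continuum, and in particular the Menger curve, admits an expansive homeomorphism. As far as we know, this question has remained open. The following theorem answers it.

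\begin{theorem}\label{THMmain}
Let $g$ be an expansive homeomorphism of a nonempty compact metric space $Y$. Then $Y$ embeds in a Peano continuum $X$ with $\dim X=\max\{1,\dim Y\}$ in such a way that $g$ extends to an expansive homeomorphism $f$ of $X$. Moreover, $f$ is topologically mixing and has a dense set of periodic points. If $\dim Y\leq 1$, then $X$ is homeomorphic to the Menger curve.
\end{theorem}

The closest positive result we know is that of Kato, Kawamura, Tuncali, and Tymchatyn \cite{kktt}, who found transitive and chaotic homeomorphisms of compact Menger manifolds. That result does not provide expansiveness.

Our method resembles Milovich's construction of path-connected homogeneous compacta \cite{milovich}. His \emph{amalgams} attach a factor to each member of a subbase of a base space, and forget that factor over the complementary closed set. One can change a coordinate by travelling to a place where it is forgotten, and this yields connectedness \cite[Theorem 3.1]{milovich}. Symmetries of the subbase lift to the amalgam, and zero-dimensional factors do not raise the dimension \cite[Lemmas 4.3 and 4.4]{milovich}. Related gluings occur in Pasynkov's partial products \cite{pasynkov} and in Laakso's spaces \cite{laakso}.

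Our spaces are quotients of subshifts, and differ from amalgams in two ways. First, there is no separate base: each coordinate can be changed over a closed set determined by the other coordinates. Second, the change is twisted by a simultaneous change along an infinite ray, much as a carry propagates in the binary identity $0.0111\ldots=0.1000\ldots$. The twist gives expansiveness, by an argument familiar from Fried's finitely presented systems \cite{fried}. Local connectedness requires changes along rays in both directions, and independent changes in two directions would produce a second dimension. The main new ingredient is a rule of unbounded range that permits either change but never both at once.

\section{Twisted amalgams}

We use three standard facts about compact metrizable spaces; see \cite[Chapter 1]{engelking}. A continuous, at most two-to-one image of a zero-dimensional compact metrizable space has dimension at most $1$ (Hurewicz). A countable union of closed sets of dimension at most $n$ has dimension at most $n$. Multiplying a space by the Cantor set does not change its dimension. The shift on two-sided sequences is given by $(\sigma x)_m=x_{m+1}$. Intervals of positions are intervals in $\Z$.

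Let us first see why ordinary amalgams do not suffice.

\begin{example}
Let $Z$ be compact and metrizable, and let $\mcS$ be a countable subbase of nonempty sets that is permuted by a homeomorphism $h$. The amalgam with two-point factors is the quotient of $Z\times 2^{\mcS}$ identifying $(z,d)$ with $(z,d')$ whenever $d$ and $d'$ agree on all members of $\mcS$ containing $z$. The map $h$ lifts to this amalgam. Suppose $S\in\mcS$ is not closed and the sets $h^mS$ are distinct. Fix $d,d'$ differing only at $S$. For $z\in S$, the points represented by $(z,d)$ and $(z,d')$ are distinct. Their $m$th iterates differ only at $h^mS$, so they are close for large $\lvert m\rvert$, uniformly in $z$. The finitely many remaining iterates are also close if $z$ is near the boundary of $S$. Hence, the lift is not expansive.
\end{example}

For the rest of the paper, fix $Y$ and $g$ as in Theorem~\ref{THMmain}, and let $\eta$ be an expansive constant for $g$. Let $C$ be a finite cover of $Y$ by nonempty closed sets of diameter at most $\eta/2$. Set
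\begin{equation*}
\Omega=\Bigl\{c\in C^{\Z}:\bigcap_{m\in\Z}g^{-m}(c_m)\neq\emptyset\Bigr\}.
\end{equation*}
By compactness, $\Omega$ is a subshift. By expansiveness, the displayed intersection is a single point $\pi(c)$. The map $\pi\colon\Omega\to Y$ is a continuous surjection, $\pi\sigma=g\pi$, and
\begin{equation}\label{EQcode}
\pi(c)=\pi(c')\quad\Longleftrightarrow\quad c_m\cap c'_m\neq\emptyset\text{ for all }m\in\Z.
\end{equation}

Let $B^-$ and $B^+$ be disjoint copies of $(\Z/4\Z)\times\{0,1\}$. For an element $b=(\ell,s)$ of either copy, let $\ov b=(\ell,1-s)$ in the same copy. Define $\Lambda\subseteq B^-\times B^+$ by putting $((\ell,s),(\ell',s'))$ in $\Lambda$ iff
\begin{equation*}
\ell+\ell'\equiv s\pmod 4\qquad\text{or}\qquad\ell+\ell'\equiv 2+s'\pmod 4.
\end{equation*}
Thus, the sum $\ell+\ell'$ prescribes one of $s,s'$ and leaves the other free. Either of $\ell,\ell'$ can be chosen to give any desired sum. Therefore, $\Lambda$ has the following two properties, which are all we need.
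\begin{enumerate}
\item[($\Lambda$1)] For each $u\in B^-$, there is $v\in B^+$ with $(u,v),(u,\ov v)\in\Lambda$. For each $v\in B^+$, there is $u\in B^-$ with $(u,v),(\ov u,v)\in\Lambda$.
\item[($\Lambda$2)] If $(u,v)\in\Lambda$, then $(\ov u,\ov v)\notin\Lambda$.
\end{enumerate}

\begin{definition}
Let $I$ consist of four symbols $\alpha,\beta,\gamma,\varepsilon$ and all two-element subsets of $C$. Let $H^-$ and $H^+$ be disjoint copies of $I$; their elements are \emph{heads}. Let $N$ be a finite set of size at least $17$ containing all heads and a further element $o$. Let $M$ be the disjoint union
\begin{equation*}
M=N\cup B^-\cup B^+\cup\{\star\},
\end{equation*}
and set $A=M\times C\times\{0,1\}$. The elements of $A$ are \emph{letters}, and the three components of a letter are its \emph{mark}, \emph{color}, and \emph{bit}. If a letter $\lambda$ has its mark in $B^-\cup B^+$, then $\ov\lambda$ is obtained by barring the mark.

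Each element of $I$ acts on $A$ as an involution, called a \emph{move}, as follows.
\begin{enumerate}
\item The moves $\alpha$ and $\beta$ act only on marks. They fix $M\setminus N$ pointwise and generate a group transitive on $N$. (Identify $N$ with a cyclic group and use $n\mapsto -n$ and $n\mapsto 1-n$.)
\item The move $\gamma$ acts only on marks, and sends the $17$ elements of $M\setminus N$ into $N$.
\item The move $\varepsilon$ changes the bit.
\item The move $\{c,c'\}$ interchanges the colors $c$ and $c'$ in letters with mark $o$, and fixes all other letters.
\end{enumerate}
A head acts as the move of which it is a copy.
\end{definition}

For $x\in A^{\Z}$, write $a_m(x)$ and $c_m(x)$ for the mark and color of $x_m$. We omit $x$ when it is understood. A \emph{star} of $x$ is a position with mark $\star$.

\begin{definition}
Let $\Sigma$ be the set of all $x\in A^{\Z}$ obeying the following rules.
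\begin{enumerate}
\item[(R1)] Let $i<j$ and $k=j-i$. Suppose the marks on $[i-k,i)$ are in $B^-$ and the marks on $(j,j+k]$ are in $B^+$. Suppose also that both of the conditions $a_i\in H^-$ and $a_j\in H^+$ hold, or that $k=1$ and at least one of them holds. Then $(a_{i-k},a_{j+k})\in\Lambda$.
\item[(R2)] On every finite interval of stars, the colors agree with some element of $\Omega$.
\item[(R3)] Suppose $p\leq e$, the interval $[p,e]$ consists of stars, and $e+1$ is not a star. Set $r=4e-3p+2$. Then $c_r=c_{r+4}=c_p$, and there is no star in $(e,r+4]$.
\item[(R4)] Suppose $e\leq p$, the interval $[e,p]$ consists of stars, and $e-1$ is not a star. Set $r=4e-3p-2$. Then $c_r=c_{r-4}=c_p$, and there is no star in $[r-4,e)$.
\end{enumerate}
Let $\Sigma_\star$ be the set of $x\in\Sigma$ for which every position is a star.
\end{definition}

Each instance of a rule involves finitely many positions, so $\Sigma$ is a subshift. No rule mentions bits, and $\Sigma_\star$ is naturally identified with $\Omega\times 2^{\Z}$. Rule (R1) will control the dimension. The other rules serve to insert $Y$: they require a block of stars to carry a piece of a coded orbit, and to leave two copies of each of its colors beyond each of its ends.

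\begin{definition}
For $x,y\in\Sigma$, write $x\approx y$ if $x=y$ or one of the following holds.
\begin{enumerate}
\item[(a)] For some $t$, the mark $h=a_{t+1}(x)$ is in $H^+$, all marks of $x$ on $[t+2,\infty)$ are in $B^+$, and
\begin{equation*}
y_t=h(x_t),\qquad y_m=\ov{x_m}\ \ (m\geq t+2),\qquad y_m=x_m\ \text{ otherwise}.
\end{equation*}
\item[(b)] For some $t$, the mark $h=a_{t-1}(x)$ is in $H^-$, all marks of $x$ on $(-\infty,t-2]$ are in $B^-$, and
\begin{equation*}
y_t=h(x_t),\qquad y_m=\ov{x_m}\ \ (m\leq t-2),\qquad y_m=x_m\ \text{ otherwise}.
\end{equation*}
\item[(c)] The marks of $x$ are all in $B^+$ or all in $B^-$, and $y_m=\ov{x_m}$ for all $m$.
\item[(d)] The points $x$ and $y$ are in $\Sigma_\star$, they have the same bits, and their color sequences have the same image under $\pi$.
\end{enumerate}
In cases (a) and (b), we call $t$ the \emph{target} of the pair.
\end{definition}

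The relation $\approx$ is symmetric and shift-invariant. Reversing the order of $\Z$, interchanging the superscripts $+$ and $-$, and transposing $\Lambda$ turns our construction into one with the same listed properties, for $g^{-1}$ in place of $g$. Hence, each of our arguments has a valid mirror image.

\begin{lemma}\label{LEMclasses}
The relation $\approx$ is an equivalence relation. The set $\Sigma_\star$ is a union of classes, and every other class has at most two elements.
\end{lemma}
\begin{proof}
Points of $\Sigma_\star$ do not occur in cases (a)--(c), and (d) is an equivalence relation on $\Sigma_\star$. It therefore suffices to show that each $x\in\Sigma\setminus\Sigma_\star$ is related to at most one other point. Case (c) excludes (a) and (b). In case (a), $t+1$ is the last position whose mark is not in $B^+$, so $x$ determines $y$. The same is true in case (b).

Suppose, then, that $x\approx y$ by (a), with its head at $j$, and $x\approx y'$ by (b), with its head at $i$. Then $i<j$. Set $k=j-i$, $u=a_{i-k}(x)$, and $v=a_{j+k}(x)$. The point $y$ agrees with $x$ at $j$ and before $j-1$. If $k\geq2$, then $y$ has both heads; if $k=1$, then it still has the head at $j$. In either case, (R1) applies to $y$ and gives $(u,\ov v)\in\Lambda$. The mirror argument for $y'$ gives $(\ov u,v)\in\Lambda$. This contradicts ($\Lambda$2).
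\end{proof}

The next lemma says that $\approx$ can be recognized through a window of fixed length.

\begin{lemma}\label{LEMlocal}
Let $x,y\in\Sigma$. Suppose that for each $m\in\Z$ there are $x'\approx y'$ in $\Sigma$ that agree with $x$ and $y$, respectively, on $[m-2,m+2]$. Then $x\approx y$.
\end{lemma}
\begin{proof}
Given a pair $(x,y)$, divide the positions $m$ into five kinds. Call $m$ \emph{plain} if $x_m=y_m$. Call it \emph{positive} if $a_m(x)\in B^+$ and $y_m=\ov{x_m}$, and \emph{negative} if $a_m(x)\in B^-$ and $y_m=\ov{x_m}$. Call it \emph{starred} if it is a star of both points and $c_m(x)\neq c_m(y)$. Call all other positions \emph{special}.

No move sends a letter $\lambda$ to $\ov\lambda$, and no move changes the color of a letter with mark $\star$. Thus, the target of a related pair is plain or special. Inspecting cases (a)--(d), we see that our hypothesis implies the following for $(x,y)$.
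\begin{enumerate}
\item[(i)] If $m$ is positive, then so is $m+1$. If $m$ is positive and $m-1$ is not, then $m-1$ is plain, its mark $h$ is in $H^+$, and $y_{m-2}=h(x_{m-2})$.
\item[(ii)] The mirror image of (i) holds for negative positions.
\item[(iii)] If $m$ is special, then either $m+2$ is positive and $m+1$ is not, or $m-2$ is negative and $m-1$ is not.
\item[(iv)] If $m$ is starred, then $x_m$ and $y_m$ have the same bit and $c_m(x)\cap c_m(y)\neq\emptyset$.
\end{enumerate}

If all positions are positive or all are negative, then (c) holds. Assume otherwise. Then the set of positive positions is empty or a ray $(j,\infty)$, and the set of negative positions is empty or a ray $(-\infty,i)$. Suppose both rays are present. Then $x$ and $y$ both have a mark from $H^-$ at $i$ and a mark from $H^+$ at $j$, and $i<j$. Applying (R1) to both points gives $(u,v),(\ov u,\ov v)\in\Lambda$ for some $u,v$, contrary to ($\Lambda$2). Hence, there is at most one ray. By (iii), there is at most one special position, namely $j-1$ or $i+1$. If no position is starred, it follows from (i) and (ii) that $x=y$ or (a) or (b) holds.

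Suppose some position $p$ is starred. If $x,y\in\Sigma_\star$, then there is no ray, so every position is plain or starred. Then (d) holds by (iv) and \eqref{EQcode}. We finish by showing that the remaining case is impossible.

In that case, some position is not a star of both points. By mirror symmetry, we may assume there is such a position after $p$. Let $e+1$ be the first one. Interchanging $x$ and $y$ if necessary, assume $e+1$ is not a star of $x$. Set $r=4e-3p+2$. By (R3), $x$ has no star in $(e,r+4]$ and $c_r(x)=c_{r+4}(x)=c_p(x)$. Note that a position of $(e,r+4]$ is special if it is a star of $y$, or if $x$ and $y$ have different colors there.

If $e+1$ is not a star of $y$, then (R3) gives $c_r(y)=c_{r+4}(y)=c_p(y)\neq c_p(x)$. Thus, $r$ and $r+4$ are both special, a contradiction. If $e+1$ is a star of $y$, then $e+1$ is special. Hence, $e+2$ is not special, so it is not a star of $y$. Applying (R3) to $y$ and $[p,e+1]$ gives $c_{r+4}(y)=c_p(y)$. Thus, $r+4$ is a second special position, again a contradiction.
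\end{proof}

\begin{definition}
The \emph{twisted amalgam} associated with $(Y,g)$ is the quotient space $X=\Sigma/{\approx}$. Let $q\colon\Sigma\to X$ be the quotient map, and let $f$ be the homeomorphism of $X$ induced by $\sigma$.
\end{definition}

\begin{theorem}\label{THMexpansive}
The space $X$ is compact and metrizable, $\dim X\leq\max\{1,\dim Y\}$, and $f$ is expansive. Moreover, $(X,f)$ has a subsystem conjugate to $(Y\times2^{\Z},g\times\sigma)$, and hence one conjugate to $(Y,g)$.
\end{theorem}
\begin{proof}
Every pair in the closure of $\approx$ satisfies the hypothesis of Lemma~\ref{LEMlocal}. Thus, $\approx$ is closed, and $X$ is compact and metrizable. Fix a compatible metric. Let $K$ be the set of pairs in $\Sigma^2$ that do not agree on $[-2,2]$ with any related pair. Then $K$ is compact and disjoint from $\approx$. Choose $\delta>0$ such that $\dist(qx,qy)>\delta$ for all $(x,y)\in K$. If $\dist(f^mqx,f^mqy)\leq\delta$ for all $m$, then no pair $(\sigma^mx,\sigma^my)$ is in $K$, so $qx=qy$ by Lemma~\ref{LEMlocal}. Hence, $f$ is expansive.

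On $\Sigma_\star=\Omega\times2^{\Z}$, the maps $q$ and $\pi\times\mathrm{id}$ have the same fibers. Therefore, $q(\Sigma_\star)$ is equivariantly homeomorphic to $Y\times2^{\Z}$, and it has dimension $\dim Y$. Its complement is open, so it is a countable union of compact sets $F$. By Lemma~\ref{LEMclasses}, each such $F$ is an at most two-to-one image of the zero-dimensional compact space $q^{-1}F$; hence, $\dim F\leq1$. The dimension bound follows from the countable sum theorem.
\end{proof}

\section{Locally connected twisted amalgams}

We now show that cylinders in $\Sigma$ have connected images. As with ordinary amalgams, we change one coordinate at a time by passing through the closed set where the change is permitted. For use in the next section, we allow some bits to be held fixed.

Throughout this section, $\varphi$ is a partial function from $\Z$ to $\{0,1\}$, possibly empty, and $\Sigma_\varphi$ is the set of points of $\Sigma$ whose bits extend $\varphi$. For $x\in\Sigma_\varphi$ and an interval $J$, set
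\begin{equation*}
[x;J]=\{y\in\Sigma_\varphi: y_m=x_m\text{ for all }m\in J\}.
\end{equation*}

\begin{definition}
For $x\in\Sigma$ and $t\in\Z$, the \emph{demand} $D(x,t)$ is the following partial function from $(t,\infty)$ to $C$. If $x$ has no star in $(-\infty,t]$, then $D(x,t)$ is empty. Otherwise, let $e$ be the last star in $(-\infty,t]$. For each $p\leq e$ such that $[p,e]$ consists of stars, $D(x,t)$ assigns the color $c_p(x)$ to those of the positions
\begin{equation*}
4e-3p+2,\qquad 4e-3p+6
\end{equation*}
that exceed $t$.
\end{definition}

The two displayed families of positions lie in different residue classes modulo $3$, so $D(x,t)$ is indeed a function. It depends only on the restriction of $x$ to $(-\infty,t]$.

\begin{lemma}\label{LEMcut}
Let $x\in\Sigma$. Suppose $z\in A^{\Z}$ agrees with $x$ on $(-\infty,t]$, has no star after $t$, and has colors extending $D(x,t)$. Then $z$ obeys \textup{(R2)--(R4)}. If also $z$ has no mark from $B^+$ after $t$, then $z\in\Sigma$.
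\end{lemma}
\begin{proof}
Every instance of (R2) or (R4) in $z$ involves only positions in $(-\infty,t]$, and so is inherited from $x$. Consider an instance $[p,e]$ of (R3) in $z$. If $z$ has a star $e'>e$, then $e'\leq t$. The instance is then also an instance in $x$, so $r+4<e'$ and its conclusion is inherited from $x$. Otherwise, $e$ is the last star of $z$, and we need only check the colors at $r$ and $r+4$. If such a position exceeds $t$, then the demand gives it the correct color. If it does not, then $e<t$, so (R3) for $x$ gives it the correct color. Finally, an instance of (R1) ends with a mark from $B^+$. Under the additional hypothesis, it therefore lies in $(-\infty,t]$.
\end{proof}

\begin{lemma}\label{LEMglue}
Suppose $x,y\in\Sigma_\varphi$ agree on $(-\infty,t)$ and some move sends $x_t$ to $y_t$. Then there are $x'\in[x;(-\infty,t]]$ and $y'\in[y;(-\infty,t]]$ such that $x'\approx y'$.
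\end{lemma}
\begin{proof}
We first check that $D(x,t)$ and $D(y,t)$ have a common extension. If $t$ is a star of neither point, then the demands are equal. If it is a star of both, then $c_t(x)=c_t(y)$, so they are again equal. By symmetry, we may now assume $t$ is a star of $x$ but not of $y$. If $t-1$ is not a star, then (R3) for $x$ shows that all positions associated with earlier stars precede $t$; hence, $D(y,t)$ is empty. If $t-1$ is a star, then every assignment made by either demand gives the color $c_p(x)$ to one of
\begin{equation*}
4t-3p-2,\qquad 4t-3p+2,\qquad 4t-3p+6.
\end{equation*}
These three families lie in different residue classes modulo $3$, so there is no conflict.

Let $x'$ and $y'$ agree with $x$ and $y$, respectively, on $(-\infty,t]$. After $t$, give them the same colors, extending both demands, and the same bits, consistent with $\varphi$. Set $j=t+1$. At $j$, give both points the head in $H^+$ corresponding to the given move. For each $k\geq1$, we have $j-2k<t$, so $x$ and $y$ have a common mark $u_k$ at $j-2k$. If $u_k\in B^-$, use ($\Lambda$1) to choose $v_k\in B^+$ with $(u_k,v_k),(u_k,\ov{v_k})\in\Lambda$. Otherwise, choose $v_k\in B^+$ arbitrarily. Set $a_{j+k}(x')=v_k$ and $a_{j+k}(y')=\ov{v_k}$.

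By Lemma~\ref{LEMcut}, both points obey (R2)--(R4). Consider an instance of (R1) in either point, with parameters $i'<j'$ and $k=j'-i'$. If $j'+k\leq t$, then it is inherited from $x$ or $y$. Suppose $j'+k\geq j$. The marks on $(j',j'+k]$ are in $B^+$ and the mark at $j$ is not, so $j'\geq j$. If $j'>j$, then the mark at $j'$ is not a head. This forces $k=1$ and $a_{j'-1}\in H^-$, although all marks from $j$ onward are in $H^+\cup B^+$. Hence, $j'=j$ and $i'-k=j-2k$, and the instance holds by the choice of $v_k$. Thus, $x',y'\in\Sigma_\varphi$, and they are related by (a).
\end{proof}

\begin{lemma}\label{LEMletters}
Let $x\in\Sigma_\varphi$ and $t\in\Z$, and set $L=\{y_t:y\in[x;(-\infty,t)]\}$. Then any two letters in $L$ are joined by a finite sequence of moves that stays in $L$.
\end{lemma}
\begin{proof}
If $D(x,t-1)$ assigns a color to $t$, let $C_t$ consist of that color alone; otherwise, set $C_t=C$. If $t\in\dom\varphi$, set $E_t=\{\varphi(t)\}$; otherwise, set $E_t=\{0,1\}$. We claim that
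\begin{equation*}
N\times C_t\times E_t\subseteq L\subseteq M\times C_t\times E_t.
\end{equation*}
The first inclusion follows from Lemma~\ref{LEMcut} at $t-1$, using the mark $o$ after $t$. For the second, suppose $D(x,t-1)$ assigns a color to $t$. Then the last star $e$ before $t$ satisfies $e\leq t-2$. Hence, $e+1$ is not a star of any $y\in[x;(-\infty,t)]$, and (R3) forces $y$ to have the assigned color at $t$.

The move $\gamma$ sends every letter of $L$ whose mark is not in $N$ into $N\times C_t\times E_t$. Within this product, $\alpha$ and $\beta$ can change any mark to $o$, and the other moves can then change the color and bit as required.
\end{proof}

\begin{lemma}\label{LEMrays}
If $x\in\Sigma_\varphi$ and $J$ is a ray, then $q[x;J]$ is connected.
\end{lemma}
\begin{proof}
By mirror symmetry, assume $J=(-\infty,t]$. If $q[x;J]$ is disconnected, then there is a nonconstant continuous map $\psi\colon[x;J]\to\{0,1\}$ taking equal values at related points. By compactness, there is a least $n\geq t$ such that $\psi(y)$ depends only on the restriction of $y$ to $(-\infty,n]$. Since $\psi$ is not constant, $n>t$. By minimality, there is $y\in[x;J]$ such that $\psi$ is not constant on $[y;(-\infty,n)]$. On this set, $\psi$ is a function of the letter at $n$. By Lemma~\ref{LEMletters}, its value changes under some move between two letters that occur there. Lemma~\ref{LEMglue} now gives related points at which $\psi$ differs, a contradiction.
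\end{proof}

\begin{theorem}\label{THMpeano}
If $x\in\Sigma_\varphi$ and $J$ is a finite interval, possibly empty, then $q[x;J]$ is a Peano continuum. In particular, $X$ is a Peano continuum.
\end{theorem}
\begin{proof}
Write $J=[s,t]$, where $s\leq t+1$, and fix a color $c^*$. For $y\in[x;J]$, define $T^+y$ as follows. It agrees with $y$ on $(-\infty,t]$. After $t$, its marks are $o$, its colors are given by $D(y,t)$ where this is defined and are $c^*$ elsewhere, and its bits are given by $\varphi$ where this is defined and are $0$ elsewhere. By Lemma~\ref{LEMcut}, $T^+y\in[y;(-\infty,t]]\subseteq[x;J]$. By Lemma~\ref{LEMrays}, $qy$ and $qT^+y$ lie in the same component of $q[x;J]$. Let $T^-$ be the mirror operation, which keeps the coordinates in $[s,\infty)$. It too preserves components.

The point $T^+y$ has no star after $t$, so its mirror demand at $s$ depends only on its restriction to $J$. Hence, the restriction of $T^-T^+y$ to $(-\infty,t]$ is the same for all $y\in[x;J]$. It follows that $T^+T^-T^+y$ is independent of $y$. Thus, $q[x;J]$ is connected.

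For each finite interval $J'\supseteq J$, the continuum $q[x;J]$ is a union of finitely many continua of the form $q[y;J']$. Their diameters tend uniformly to $0$ as $J'$ increases to $\Z$. By Sierpi\'nski's theorem \cite[Chapter VIII]{nadler}, a continuum that is a finite union of arbitrarily small continua is locally connected. The last assertion is the case where $\varphi$ and $J$ are empty.
\end{proof}

\section{An expansive Menger curve}

\begin{definition}
A compact metric space has the \emph{disjoint arcs property} if any two paths in it can be uniformly approximated, arbitrarily closely, by paths with disjoint images.
\end{definition}

Every one-dimensional Peano continuum with the disjoint arcs property is homeomorphic to the Menger curve. This is the one-dimensional case of Bestvina's characterization \cite{bestvina}, and it goes back to Anderson \cite{anderson}. We verify the property by using the bits, which give many parallel copies of each path.

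\begin{lemma}\label{LEMdap}
The space $X$ has the disjoint arcs property.
\end{lemma}
\begin{proof}
Let $u_0,u_1\colon[0,1]\to X$ be paths and let $\rho>0$. Choose a finite interval $J$ such that every cylinder of $\Sigma$ over $J$ has an image of diameter less than $\rho/2$. These images form a finite closed cover of $X$. Choose $0<\lambda<\rho/2$ such that disjoint members of the cover are more than $\lambda$ apart. Choose $n$ such that each $u_i$ sends each interval $[k/n,(k+1)/n]$ to a set of diameter less than $\lambda$.

For $i<2$ and $k\leq n$, choose a cylinder $Z_{i,k}$ over $J$ with $u_i(k/n)\in qZ_{i,k}$. Consecutive images meet, so for $k<n$ there are $x_{i,k}\in Z_{i,k}$ and $y_{i,k}\in Z_{i,k+1}$ with $x_{i,k}\approx y_{i,k}$. Choose two distinct positions outside $J$ that are not targets of any of these finitely many pairs. Let $\varphi_i$ assign the bit $i$ to both positions. Resetting these two bits to $i$ in $x_{i,k}$ and $y_{i,k}$ keeps the points in their cylinders and keeps them related. We may therefore assume that $x_{i,k},y_{i,k}\in\Sigma_{\varphi_i}$.

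By Theorem~\ref{THMpeano}, the sets $P_{i,k}=q(Z_{i,k}\cap\Sigma_{\varphi_i})$ are Peano continua, so they are path-connected. Also, $P_{i,k}$ meets $P_{i,k+1}$. Hence, there is a path $v_i$ sending $[k/n,(k+1)/n]$ into $P_{i,k}$ for each $k<n$. It is within $\rho$ of $u_i$. Finally, the bits of two related points differ in at most one position. Therefore, $q(\Sigma_{\varphi_0})$ and $q(\Sigma_{\varphi_1})$ are disjoint, and so are the images of $v_0$ and $v_1$.
\end{proof}

\begin{lemma}\label{LEMmixing}
The homeomorphism $f$ is topologically mixing and has a dense set of periodic points.
\end{lemma}
\begin{proof}
Both properties pass to factors, so it suffices to prove them for $(\Sigma,\sigma)$. Call the letter $(o,c^*,0)$ \emph{blank}. When $\varphi$ is empty, the point $T^+T^-T^+y$ in the proof of Theorem~\ref{THMpeano} has only finitely many nonblank letters, because its stars all lie in $J$. Thus, such points are dense in $\Sigma$.

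Let $x$ and $y$ be two such points. Choose $n$ so that $[-n,n]$ contains all their nonblank positions and all positions involved in their instances of (R3) and (R4). Let $z$ consist of copies of the restrictions of $x$ and $y$ to $[-n,n]$, separated by at least $2n+3$ blanks, with blanks everywhere else. Every instance of (R2)--(R4) in $z$ lies in one copy. In an instance of (R1), each of $[i-k,i)$ and $(j,j+k]$ lies in one copy, so $k\leq2n+1$. Only $k+1$ positions separate these two intervals, so they lie in the same copy. Hence, $z\in\Sigma$.

Using one copy of each word, at any sufficiently large distance, proves mixing. Repeating one word periodically proves density of periodic points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMmain}]
By Theorem~\ref{THMexpansive}, $f$ is expansive and extends a copy of $g$, and $\dim X\leq\max\{1,\dim Y\}$. By Theorem~\ref{THMpeano}, $X$ is a Peano continuum. It contains a copy of $Y\times2^{\Z}$, so it is nondegenerate and its dimension is exactly $\max\{1,\dim Y\}$. Lemma~\ref{LEMmixing} gives the other dynamical properties. If $\dim Y\leq1$, then $X$ is the Menger curve by Lemma~\ref{LEMdap} and the characterization quoted above.
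\end{proof}

\begin{corollary}
The Menger curve admits an expansive homeomorphism. Moreover, an expansive homeomorphism of a nonempty compact metric space $Y$ is conjugate to a subsystem of an expansive homeomorphism of the Menger curve iff $\dim Y\leq1$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{THMmain}, taking $Y$ to be a point for the first assertion. The condition $\dim Y\leq1$ is necessary because the Menger curve is one-dimensional.
\end{proof}

\begin{remark}
Theorem~\ref{THMmain} cannot be strengthened to give $f$ the shadowing property. Hiraide \cite{hiraide} and Lewowicz \cite{lewowicz} showed that, for an expansive homeomorphism of a nondegenerate Peano continuum, each point lies in nondegenerate local stable and unstable continua. Shadowing would provide a local product structure, and hence an embedded product of two nondegenerate continua. Such a product has dimension at least $2$.
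\end{remark}

Our argument gives local connectedness but no higher connectivity, and it does not answer the following question.

\begin{question}
For $n\geq2$, does the $n$-dimensional universal Menger compactum admit an expansive homeomorphism?
\end{question}

\end{document}
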